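\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title{Counterexamples to Borsuk's conjecture in the cubes $\{0,1\}^{435}$ and $\{-1,0,1\}^{65}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
We give a subset of $\{0,1\}^{435}$ that cannot be split into fewer than $440$ parts of smaller diameter, and a subset of $\{-1,0,1\}^{65}$ that cannot be split into fewer than $71$ such parts.

\section{Introduction}

The Borsuk number $b(Z)$ of a bounded set $Z\subseteq\R^n$ is the least number of sets of smaller diameter into which $Z$ can be partitioned. Borsuk's conjecture that $b(Z)\le n+1$ was disproved by Kahn and Kalai \cite{KK}, who applied the Frankl--Wilson theorem \cite{FW} to the cuts of a complete graph. Nilli \cite{Nilli}, Raigorodskii \cite{Rai} and Wei{\ss}bach \cite{Wei} refined their construction and reached the dimensions $946$, $561$ and $560$.

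The $0/1$-Borsuk problem of Ziegler \cite{Ziegler} asks in which dimensions the conjecture holds for all subsets of $\{0,1\}^n$. It holds for $n\le11$ \cite{Ziegler,BV}, and for subsets of $\{-1,0,1\}^n$ it holds for $n\le8$ \cite{Bat}. To our knowledge, no counterexample has been given in either cube for $n<560$ (see \cite{Bat}). In contrast, the dimension for arbitrary sets has dropped to $65$ and $64$ with the $2$-distance sets of Bondarenko \cite{Bon} and Jenrich and Brouwer \cite{JB}, then to $63$ \cite{Gri,Ji}, and to $9$ with an infinite set \cite{OAI}.

In this paper, we lower the dimension to $435$ for the Boolean cube and to $65$ for the ternary cube. We do not determine the smallest dimension in either case. Our Boolean example is the set of even cuts of $K_{30}$. It has subsets of smaller diameter containing more than $1/432$ of its points, so the counting argument of \cite{KK} cannot succeed. We show instead that every nearly largest such subset lies in a Hamming ball, and that many balls must overlap. Our ternary example has the same size and distance ratio as the set of \cite{JB}, and may well be similar to it. The new point there is the system of coordinates. Neither proof uses a computer.

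\section{The Construction}

For $x,y\in\{\pm1\}^{30}$, let $d(x,y)$ be the Hamming distance, so that $\ip xy=30-2d(x,y)$. Let $E$ be the set of vectors in $\{\pm1\}^{30}$ with an even number of entries $-1$. All inner products in $E$ are congruent to $2$ modulo $4$. Define
\[
\gamma(x)=\Bigl(\frac{1-x_ix_j}{2}\Bigr)_{1\le i<j\le30}\in\{0,1\}^{435},
\qquad Z=\gamma(E).
\]
Since $\gamma(x)=\gamma(y)$ if and only if $y=\pm x$, we have $|Z|=2^{28}$. Moreover,
\[
\|\gamma(x)-\gamma(y)\|^2=d(x,y)\bigl(30-d(x,y)\bigr)=225-\tfrac14\ip xy^2.
\]
Thus the diameter of $Z$ is attained exactly when $\ip xy=\pm2$.

For $c\in E$, let $B(c)=\{x\in E\mid d(x,c)\le6\}$. We call $\gamma(B(c))=\gamma(B(-c))$ the \emph{cap} with centre $c$. Its size is
\[
R=\binom{30}{0}+\binom{30}{2}+\binom{30}{4}+\binom{30}{6}=621616.
\]
The following proposition will be proved in Section~\ref{sec:stab}.

\begin{prop}\label{prop:stab}
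Every subset of $Z$ of smaller diameter with more than $R-12000$ points is contained in a cap.
\end{prop}

\begin{lem}\label{lem:caps}
The union of $m$ caps has at most $m(R-12000)+600000$ points.
\end{lem}
\begin{proof}
This is clear for $m\le50$. By induction, it suffices to show that among $m\ge51$ caps, one shares at least $12000$ points with the union of the others. Let $c_1,\dots,c_m$ be the centres.

If $|\ip{c_i}{c_j}|\ge14$ for some $i\ne j$, we may assume $d(c_i,c_j)=2k\le8$. Then $\binom{2k}{k}\binom{30-2k}{6-k}\ge16170$ points are at distance $6$ from both centres, and we are done.

So suppose $|\ip{c_i}{c_j}|\in\{2,6,10\}$ for all $i\ne j$. The Gram matrix of the centres has trace $30m$ and rank at most $30$, so $\sum_{i,j}\ip{c_i}{c_j}^2\ge30m^2$. We may therefore assume $\sum_{j>1}\ip{c_1}{c_j}^2\ge30m-900$, and also $\ip{c_1}{c_j}>0$ for all $j$. If $p$ of these inner products equal $6$ and $q$ equal $10$, then
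\[
4(m-1)+32p+96q\ge30m-900,
\]
which gives $p+3q\ge14$.

Identify each vector with the set of positions where it differs from $c_1$. We then have $p$ centres of size $12$ and $q$ centres of size $10$, with pairwise symmetric differences of size at least $10$. To a centre of size $12$ assign its $924$ subsets of size $6$. To a centre of size $10$ assign the $5040$ sets of size $6$ that meet it in exactly $5$ elements. The sets assigned to $c_j$ lie in $B(c_1)\cap B(c_j)$.

Two centres of sizes $(12,12)$, $(12,10)$ or $(10,10)$ meet in at most $7$, $6$ or $5$ elements, respectively. Hence they have at most $7$, $6\cdot6=36$ or $15+5^3=140$ assigned sets in common. So any $p'$ centres of size $12$ and $q'$ centres of size $10$ account for at least
\[
924p'+5040q'-7\binom{p'}2-36p'q'-140\binom{q'}2
\]
points of $B(c_1)$. Since $p+3q\ge14$, we can take $(p',q')$ to be one of $(14,0)$, $(11,1)$, $(8,2)$, $(0,3)$. These give $12299$, $14423$, $16560$, $14700$.
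\end{proof}

\begin{thm}\label{thm:binary}
The set $Z\subseteq\{0,1\}^{435}$ satisfies $b(Z)\ge440$.
\end{thm}
\begin{proof}
Suppose that $Z$ is the union of $439$ subsets of smaller diameter. By Proposition~\ref{prop:stab}, each of them lies in a cap or has at most $R-12000$ points. Applying Lemma~\ref{lem:caps} to those of the first kind, we obtain
\[
268435456=|Z|\le439(R-12000)+600000=268221424,
\]
a contradiction.
\end{proof}

\section{Stability}\label{sec:stab}

In this section, we prove Proposition~\ref{prop:stab}. We use polynomials modulo a prime as in \cite{FW}, but we evaluate them at the neighbours of the given set, which lie outside $E$. A different way to obtain stability from the polynomial method was given by Gao, Liu and Xu \cite{GLX}. We need two known results.

\begin{itemize}
\item \emph{The Kruskal--Katona theorem}, in the form of Lov\'asz \cite[Problem 13.31]{Lov}. If a family of $5$-sets has at most $\binom a5$ members, where $a\ge6$ is real, then at most $\binom a6$ sets of size $6$ have all their $5$-subsets in the family.
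\item \emph{Frankl's theorem} \cite{Frankl}. Let $n\ge2k+2$. A subset of $\{\pm1\}^n$ of Hamming diameter at most $2k$ that lies in no Hamming ball of radius $k$ has at most $\sum_{i=0}^k\binom ni-\binom{n-k-1}{k}+1$ points.
\end{itemize}

Write $x^S=\prod_{i\in S}x_i$. Let $H$ be the space of functions $\{\pm1\}^{30}\to\F_7$ spanned by the monomials $x^S$ with $|S|\in\{0,2,4,6\}$. Then $\dim H=R$. For $J\subseteq\{\pm1\}^{30}$, let $\rho(J)$ be the dimension of the restriction of $H$ to $J$. Let $N(J)$ be the set of vectors at distance $1$ from some vector of $J$.

\begin{lem}\label{lem:exp}
If $59000\le\rho(J)\le320000$, then $\rho(N(J))\ge\rho(J)+17000$.
\end{lem}
\begin{proof}
The functions in $H$ are even, so we may assume that $x_{30}=1$ on $J$. On the half cube $x_{30}=1$, the space $H$ consists of all multilinear polynomials of degree at most $6$ in $x_1,\dots,x_{29}$.

Let $A\subseteq\{\pm1\}^{28}$ be the projection of $J$ to the first $28$ coordinates, and let $A^+$ consist of $A$ and its neighbours in $\{\pm1\}^{28}$. Denote by $h_j(A)$ the dimension of the space of functions on $A$ given by polynomials of degree at most $j$. Separating the terms that contain $x_{29}$, we see that
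\begin{equation}\label{eq:h}
h_6(A)\le\rho(J)\le h_6(A)+h_5(A).
\end{equation}
Changing the sign of $x_{29}$ takes $J$ to a set $J'\subseteq N(J)$ with $\rho(J')=\rho(J)$. A polynomial in $x_1,\dots,x_{28}$ that vanishes on $A$ also vanishes on $J'$. The points of $N(J)$ with $x_{30}=1$ project onto $A^+$. Hence
\[
\rho(N(J))-\rho(J)\ge g:=h_6(A^+)-h_6(A).
\]

To estimate $g$, we use standard monomials (see, for example, \cite{MR}). Order the multilinear monomials by degree and then lexicographically. Call $S$ \emph{standard} for $A$ if $x^S$ is not the leading monomial of a multilinear polynomial vanishing on $A$. Then $h_j(A)$ is the number of standard sets of size at most $j$. Subsets of standard sets are standard, and sets standard for $A$ are standard for $A^+$. Moreover,
\begin{equation}\label{eq:up}
\text{if $S$ is standard for $A$ and $i\notin S$, then $S\cup\{i\}$ is standard for $A^+$.}
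\end{equation}
Indeed, suppose that $f_0+x_if_1$ vanishes on $A^+$ and has leading monomial $x^{S\cup\{i\}}$, where $f_0,f_1$ do not involve $x_i$. Then $f_1$ vanishes on $A$ and has leading monomial $x^S$.

Let $D$, $s$ and $t$ be the numbers of sets standard for $A$ of size at most $5$, exactly $5$ and exactly $6$, respectively. Put $s'=\binom{28}5-s=98280-s$. By \eqref{eq:h}, we have $D+t\le\rho(J)\le2D+t$. Note that $(28-j)/(j+1)\ge23/6$ for $j\le5$. So \eqref{eq:up} and double counting, applied to all sizes or to size $6$ alone, give
\[
g\ge\tfrac{17}{6}D-t,\qquad g\ge\tfrac{23}{6}s-t.
\]

If $s\le\binom{19}5=11628$, then $t\le\binom{19}6=27132$ by the Kruskal--Katona theorem, so
\[
g\ge\tfrac1{12}\bigl(17\rho(J)-29t\bigr)>18000.
\]
If $s'\le11628$, then $g\ge\frac{29}{6}s-\rho(J)>98000$.

Otherwise, write $s=\binom a5$ and $s'=\binom{a'}5$ with real $a,a'\in[19,28]$. By \eqref{eq:up} and the Kruskal--Katona theorem, $t\le\binom a6$, and at most $\binom{a'}6$ sets of size $6$ fail to be standard for $A^+$. Thus
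\[
g\ge\binom{28}6-\binom a6-\binom{a'}6=\psi(a)+\psi(a'),
\qquad\text{where }\psi(a)=\binom a5\frac{28-a}{6}.
\]
One of $a,a'$ is at most $25$, because $2\binom{25}5>\binom{28}5$. On $[19,25]$ the function $\psi$ is a product of positive linear functions, so it is log-concave. Therefore $g\ge\min\{\psi(19),\psi(25)\}=17442$.
\end{proof}

Now fix a subset of $Z$ of smaller diameter, and let $\tilde I=-\tilde I$ be its preimage in $E$. Join two vectors of $\tilde I$ if they are at distance $2$. For $z\in\tilde I$, the number $\ip zx$ changes by at most $4$ as $x$ moves along an edge, and its absolute value is at least $6$. So its sign is constant on each connected component $C$. In particular $C\ne-C$.

Choose one component from each pair $\{C,-C\}$, call the chosen ones \emph{clusters}, and let $I$ be their union. Then $\gamma$ maps $I$ bijectively onto the given subset, and for $x,x'\in I$,
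\begin{equation}\label{eq:cl}
\ip x{x'}\in
\begin{cases}
\{6,10,\dots,30\}&\text{if $x,x'$ lie in the same cluster,}\\
\{\pm6,\pm10,\dots,\pm22\}&\text{otherwise.}
\end{cases}
\end{equation}
For a union $J$ of clusters, let $\beta(J)$ be the rank over $\F_7$ of the $J\times N(J)$ matrix whose $(x,y)$-entry is $1$ if $d(x,y)=1$, and $0$ otherwise. Distinct clusters have no common neighbours, so $\beta$ is additive over clusters.

\begin{lem}\label{lem:rank}
Every union $J$ of clusters satisfies
\[
\tfrac{406}{409}|J|\le\beta(J)\le\rho(J)\le|J|
\qquad\text{and}\qquad
\rho(N(J))+\beta(I\setminus J)\le R.
\]
\end{lem}
\begin{proof}
The function $k(x,y)=1-\ip xy^6$, reduced modulo $7$, belongs to $H$ in each variable. If $x\in I$ and $y\in N(I)$, then by \eqref{eq:cl}, $\ip xy$ is a nonzero multiple of $4$ between $-24$ and $28$. Hence $k(x,y)=1$ if $d(x,y)=1$, and $k(x,y)=0$ otherwise. This gives $\beta(J)\le\rho(J)$, and $\rho(J)\le|J|$ is trivial. Also, the functions $k(x,\cdot)$ with $x\in I\setminus J$ vanish on $N(J)$ and span a space of dimension at least $\beta(I\setminus J)$. This gives the last inequality.

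It suffices to prove the first inequality for one cluster $C$. Let $K$ be the left kernel of the matrix defining $\beta(C)$. For $f\in K$, put $m_f(S)=\sum_{x\in C}f(x)x^S$. The sum of $y^S$ over the neighbours $y$ of $x$ is $(30-2|S|)x^S$, so $(30-2|S|)m_f(S)=0$. Thus
\begin{equation}\label{eq:mom}
m_f(S)=0\qquad(|S|\le7,\ |S|\ne1).
\end{equation}
For $z\in C$, the polynomial $\prod_{j=1}^6(\ip zx-4j-2)$ in $x$ has degree $6$, and $z$ is the only point of $C$ at which it is nonzero in $\F_7$. Hence $f$ is determined by the $30$ values $m_f(\{i\})$, and $\dim K\le30$.

Suppose $0\ne f\in K$, say $m_f(\{30\})\ne0$. Let $v_x$ be the column vector of the monomials $x^S$ with $S\subseteq\{1,\dots,29\}$ and $|S|\le3$. It has $4090$ entries. By \eqref{eq:mom}, the matrix $\sum_{x\in C}f(x)x_{30}v_xv_x^{\top}$ is $m_f(\{30\})$ times the identity, so $|C|\ge4090$. In all cases, therefore, $\dim K\le\frac{30}{4090}|C|$.
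\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Assume $|I|>609616$. By Lemma~\ref{lem:rank}, we have $|I|\le\frac{409}{406}R<640000$.

We claim that some cluster $C$ has $|C|\ge|I|-60000$. If not, there is a union $J$ of clusters with $60000\le|J|\le|I|/2$. Indeed, if some cluster has at least $60000$ points, take the smaller of that cluster and its complement. Otherwise, add clusters until the total first reaches $60000$. By Lemma~\ref{lem:rank}, the set $J$ satisfies the hypothesis of Lemma~\ref{lem:exp}. So
\[
R\ge\rho(N(J))+\beta(I\setminus J)\ge\beta(I)+17000
>\tfrac{406}{409}\cdot609616+17000>622000,
\]
which is false. This proves the claim, and $|C|>R-72000$.

Deleting the last coordinate embeds $C$ in $\{\pm1\}^{29}$ as a set of diameter at most $12$. Since $\sum_{i=0}^6\binom{29}i=R$ and $\binom{22}6=74613$, Frankl's theorem shows that the image lies in a ball of radius $6$. Extend its centre to $c\in E$. Distances in $E$ are even, so $C\subseteq B(c)$.

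Finally, suppose that some $x\in\tilde I$ lies outside $B(c)\cup B(-c)$. Changing its sign if necessary, we have $d(x,c)=8+2j$ with $0\le j\le3$. Then at least
\[
\binom{8+2j}{j}\binom{22-2j}{6-j}\ge74613
\]
points of $B(c)$ are at distance $14$ from $x$. None of them is in $C$, contrary to $|C|>R-72000$.
\end{proof}

\section{The Ternary Cube}

Let $\Tr\colon\F_4\to\F_2$ be the trace, let $V=\F_4^2$, and let $[P,Q]$ denote the determinant of $P,Q\in V$. A \emph{direction} is one of the five $1$-dimensional subspaces of $V$. Index the coordinates of $\R^{60}$ by the pairs $(\delta,L)$, where $0\ne\delta\in V$ and $L$ is a coset of $\F_4\delta$. Fix a point $P_L$ on each line $L$.

For $P,x\in V$, define $\mathbf y_{P,x}\in\R^{60}$ to have $(\delta,L)$-entry
\[
(-1)^{\Tr([\delta,x]+t[P,\delta]^2)}\quad\text{if }P=P_L+t\delta\text{ with }t\in\F_4,
\]
and $0$ if $P\notin L$. These $256$ vectors follow the pattern of the strongly regular graphs of Wallis \cite{Wallis} and Fon-Der-Flaass \cite{FDF}. Each has $15$ nonzero entries, and distinct vectors with the same $P$ have inner product $-1$. If $P\ne P'$, the supports meet in three coordinates, with $\delta=s(P+P')$ and $s\in\F_4^*$. So
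\begin{equation}\label{eq:yy}
\ip{\mathbf y_{P,x}}{\mathbf y_{P',x'}}
=\sum_{s\in\F_4^*}(-1)^{\Tr(s([P+P',x+x']+[P,P']^2))}\in\{3,-1\}.
\end{equation}

A \emph{triple} is a set $T=\{u,v,u+v\}\subset V$ with $[u,v]=1$. Any three directions are the directions of exactly one triple. Each $\delta\ne0$ lies in exactly two triples, and these have no further direction in common. Hence two distinct triples meet if and only if they share exactly one direction. In particular, no three triples meet pairwise.

Let $X_T$ be the set of vectors with entries $\pm1$ at the $12$ coordinates $(\delta,L)$ with $\delta\in T$, and $0$ elsewhere, whose inner product with every $\mathbf y_{P,x}$ is $3$ or $-1$. To describe $X_T$, put $\kappa_T(P)=\sum_{\delta\in T}[P,\delta]^3\in\F_2$. This is $0$ if $P$ lies in a direction of $T$, and $1$ otherwise. For distinct $\delta,\delta'\in T$, we have $\kappa_T(P)=\Tr([P,\delta'][P,\delta]^2)$, and $t+[P,\delta']$ is constant on the line $P=P_L+t\delta$. Thus a vector with entries $\pm1$ at these $12$ coordinates has inner product $\sum_{\delta\in T}(-1)^{e_\delta}$ with $\mathbf y_{P,x}$, where
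\begin{equation}\label{eq:e}
e_\delta=\Tr[\delta,x]+\kappa_T(P)+[P,\delta]^3+f_\delta([P,\delta]),
\end{equation}
and the functions $f_\delta\colon\F_4\to\F_2$ encode its signs. The vector belongs to $X_T$ if and only if $\sum_\delta e_\delta=\sum_\delta f_\delta([P,\delta])$ vanishes for all $P$. This means that
\[
f_\delta(r)=\Tr(ar)+c_\delta,\qquad\text{with }a\in\F_4,\quad c_\delta\in\F_2,\quad \sum_{\delta\in T}c_\delta=0.
\]
We denote this vector by $(T,a,c)$. In particular, $|X_T|=16$.

If $T\cap T'=\{\delta\}$, then $\kappa_T(P)+\kappa_{T'}(P)=[P,\delta]^3$. It follows from \eqref{eq:e} that the inner product of distinct vectors $(T,a,c)$ and $(T',a',c')$ is
\begin{equation}\label{eq:xx}
\begin{cases}
0&\text{if $T\cap T'=\emptyset$, or if $T=T'$ and $a\ne a'$,}\\
-4&\text{if $T=T'$ and $a=a'$,}\\
2(-1)^{c_\delta+c'_\delta}&\text{if $T\cap T'=\{\delta\}$ and $a\ne a'$,}\\
-2(-1)^{c_\delta+c'_\delta}&\text{if $T\cap T'=\{\delta\}$ and $a=a'$.}
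\end{cases}
\end{equation}

Number the directions $1,\dots,5$, and name each triple by its directions. To six of the triples we attach the following vectors of $\R^5$:
\begin{align*}
\mathbf h_{234}&=(1,1,1,0,0),&\mathbf h_{134}&=(1,-1,-1,0,0),\\
\mathbf h_{124}&=(-1,1,-1,0,0),&\mathbf h_{123}&=(-1,-1,1,0,0),\\
\mathbf h_{125}&=(1,0,0,1,1),&\mathbf h_{345}&=(-1,0,0,1,1).
\end{align*}
Two of these have inner product $1$ if their triples meet, and $-1$ otherwise. Let $Y$ consist of the vectors $(\mathbf y_{P,x},\mathbf 0)$. Let $X$ consist of the vectors $(\mathbf w,\mathbf h_T)$, where $T$ is one of these six triples and $\mathbf w\in X_T$. We keep the same names for the extended vectors.

\begin{thm}\label{thm:ternary}
The set $X\cup Y\subseteq\{-1,0,1\}^{65}$ has $352$ points and squared distances $\{24,32\}$, and $b(X\cup Y)\ge71$.
\end{thm}
\begin{proof}
All $96+256$ vectors have square norm $15$. By \eqref{eq:yy}, \eqref{eq:xx} and the definition of $X_T$, their pairwise inner products are $3$ and $-1$. Call two vectors \emph{adjacent} if their inner product is $3$. Since $352>5\cdot70$, it suffices to show that there is no clique $K$ of size $6$. Note that the triples occurring in $K\cap X$ meet pairwise, so there are at most two of them.

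Suppose first that $K\subseteq X$. Vectors of $K$ with the same triple have distinct values of $a$. So two triples $T,T'$ occur, each at least twice. Let $T\cap T'=\{\delta\}$ and $(T,a,c),(T,a',c')\in K$. By \eqref{eq:xx}, a vector $(T',a'',c'')\in K$ has $a''\notin\{a,a'\}$ if $c_\delta=c'_\delta$, and $a''\in\{a,a'\}$ otherwise. So $T'$ occurs at most twice. The same holds for $T$, a contradiction.

Thus $K$ meets $Y$. For $Q,z\in V$, the substitution
\[
(P,x)\mapsto(P+Q,\;x+[P,Q]Q+z)
\]
takes $L$ to $L+Q$, and changes $[\delta,x]+t[P,\delta]^2$ by a constant depending only on $(\delta,L)$. So it is induced by a signed permutation of the coordinates, which preserves $Y$ and each $X_T$. We may therefore move any chosen vector of $K\cap Y$ to $\mathbf y_{0,0}$.

The neighbours of $\mathbf y_{0,0}$ are the vectors $(P,\mu):=\mathbf y_{P,\mu P}$ with $P\ne0$ and $\mu\in\F_4$, and the vectors $(T,a):=(T,a,0)$. By \eqref{eq:yy}--\eqref{eq:xx}, they obey the following rules.
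\begin{itemize}
\item[(i)] $(P,\mu)$ and $(P',\mu')$ are adjacent if and only if $P\ne P'$ and $[P,P']\in\{0,\mu+\mu'\}$.
\item[(ii)] $(T,a)$ and $(T',a')$ are adjacent if and only if $T\cap T'\ne\emptyset$ and $a\ne a'$.
\item[(iii)] If $P$ lies in no direction of $T$, then $(P,\mu)$ and $(T,a)$ are adjacent if and only if $\mu=a$.
\item[(iv)] If $\delta\in T$, then $(p\delta,\mu)$ and $(T,a)$ are adjacent if and only if $\Tr((\mu+a)p)=1$, that is, $\mu\notin\{a,a+p^{-1}\}$.
\end{itemize}
By (ii), $|K\cap X|\le4$.

Suppose $|K\cap X|\in\{3,4\}$. Then $K$ contains two vectors $(T,a),(T,a')$ with the same triple. By (iii) and (iv), every $(P,\mu)\in K$ has $P=p\delta$ with $\delta\in T$, $p^{-1}=a+a'$ and $\mu\notin\{a,a'\}$. For any further $(T',a'')\in K$, we have $\{a'',a''+p^{-1}\}=\F_4\setminus\{a,a'\}$, so $\delta\notin T'$ by (iv). As $T'$ meets $T$, the point $P$ lies in no direction of $T'$, and $\mu=a''$ by (iii). This is impossible if $|K\cap X|=4$, since $a''$ then takes two values. If $|K\cap X|=3$, the two vectors $(P,\mu)$ in $K$ have independent $P$ and equal $\mu$, contrary to (i).

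Hence $|K\cap Y|\ge4$. Let $\Pi$ be the set of points $P$ with $\mathbf y_{P,x}\in K$ for some $x$, so $|\Pi|=|K\cap Y|$. Among any four points of $\Pi$, three are collinear. Indeed, move one of them to $0$. If the others, $P,P',P''$, are pairwise independent, then (i) gives $[P,P']+[P',P'']+[P'',P]=0$, so they are collinear. It follows that all but at most one of the points of $\Pi$ lie on a line $L$. So $|\Pi|\le5$, and we may assume $\mathbf y_{0,0}\in K$ and $L=\F_4\delta$.

Write $(p\delta,\mu_p)$ for the other vectors of $K$ over $L$. There are at least two of them. If $K$ contains $(P',\mu')$ with $P'\notin L$, then (i) gives
\begin{equation}\label{eq:mu}
\mu_p=\mu'+p[\delta,P'],
\end{equation}
so the $\mu_p$ are distinct.

If $|\Pi|=5$, then \eqref{eq:mu} holds for all $p\in\F_4^*$. Let $(T,a)$ be the remaining vector of $K$. By (iii), $L$ is a direction of $T$, say $\delta\in T$. Now \eqref{eq:mu} gives $\sum_p\Tr((\mu_p+a)p)=0$, while each of the three terms is $1$ by (iv), a contradiction.

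If $|\Pi|=4$, let $(T,a),(T',a')$ be the remaining vectors of $K$. If $L$ is a direction of both triples, we may take $\delta\in T\cap T'$. Then (iv) allows only $p=(a+a')^{-1}$, although $p$ takes at least two values. So we may assume that $L$ is not a direction of $T'$, and then every $\mu_p$ equals $a'$. By \eqref{eq:mu} we have $\Pi=L$, and by (iii) we may take $\delta\in T$. But then (iv) fails for $p=(a+a')^{-1}$. This final contradiction completes the proof.
\end{proof}

Together with \cite{BV,Bat}, Theorems~\ref{thm:binary} and~\ref{thm:ternary} place the smallest dimension of a counterexample between $12$ and $435$ for the Boolean cube, and between $9$ and $65$ for the ternary cube. The exact values remain open. A natural next question is whether the even cuts of $K_{26}$ form a counterexample in $\{0,1\}^{325}$.

\end{document}
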